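# A short proof of the trivial-square obstruction to sums of squares of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blekherman, Raymond, Singh and Thomas proved that a linear combination of graphs is not a sum of squares if its lowest-degree part has a negative term and all positive terms of that part are trivial squares. We give a self-contained proof of the full theorem in about one page. We weight each graph by its expected density in the random graph $G(n,1/2)$ and examine the heaviest negative term in a supposed certificate.

## 1. The theorem

A *partially labeled graph* is a finite simple graph without isolated vertices, in which some vertices carry distinct positive integer labels. Such graphs are taken up to label-preserving isomorphism. The empty graph is allowed and is written $1$. The *degree* $e(H)$ is the number of edges of $H$.

The product $HK$ is obtained from the disjoint union of $H$ and $K$ by identifying equally labeled vertices and keeping one copy of each doubled edge. In particular, $H^2=H$ when $H$ is fully labeled. The graph $[[H]]$ is $H$ with its labels erased. The product extends bilinearly, and $[[\cdot]]$ linearly, to finite formal real combinations of graphs.

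A *sum of squares* is a finite sum $\sum_i[[a_i^2]]$, where the $a_i$ are such combinations. An unlabeled graph $F$ is a *trivial square* if $F=[[H^2]]$ holds only when $H$ is a fully labeled copy of $F$.

**Theorem** (Blekherman, Raymond, Singh and Thomas [1, Theorem 1.2]). *Let $f$ be a real combination of unlabeled graphs, and let $d$ be the least degree of a graph with nonzero coefficient in $f$. Suppose that*

1. *some graph of degree $d$ has a negative coefficient in $f$, and*
2. *every graph of degree $d$ with a positive coefficient in $f$ is a trivial square.*

*Then $f$ is not a sum of squares.*

### Previous work

Sums of squares certify inequalities between homomorphism densities. Hatami and Norine [7] showed that some valid inequalities have no such certificate. The theorem above gives simple examples, including the Blakley–Roy inequalities for paths of odd length at least three.

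To my knowledge, the only previous proof of the full theorem is the one in [1]. It has four stages.

- A determinant of weighted homomorphism numbers and a vertex blow-up show that $[[(H-K)^2]]\ne0$ for $H\ne K$ (Lemma 2.3).
- A cone generated by such elements is shown to be polyhedral and pointed. A generic functional in the interior of its dual cone, together with a degree lemma, produces a square that cannot cancel (Lemmas 2.1 and 2.4).
- The certificate is truncated and regrouped by an equivalence relation to make it homogeneous (Corollary 2.5 and Theorem 2.7).
- Trivial squares are removed from the certificate one at a time.

The same authors later used tropicalization to rule out even rational sums of squares for certain binomials $F-F'$ [2, Section 5]. That result requires conditions on the vertex degrees of $F$ and $F'$, so it does not contain the theorem above. Garg, Raymond and Redlich [6] and Collins et al. [4] study which graphs are trivial squares.

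### What is new

The contribution is the proof, which has two simplifications.

- **An explicit weight.** Expected density in $G(n,1/2)$ both orders graphs by degree and satisfies a strict Cauchy–Schwarz inequality. It replaces the cone, its dual, the generic functional and the degree lemma. Strictness is proved directly, without determinants or blow-ups.
- **A single extremal choice.** Choosing the heaviest *negative* term gives a contradiction in the certificate as it stands. No homogenization or iteration is needed.

The proof quotes no outside result, but it builds on known ideas. Using an extremal term to prevent cancellation appears in [1, Lemma 2.4], and earlier in the complexity functions of Freedman et al. [5, Lemma 2.3]. Calegari, Freedman and Walker [3, Section 6] obtain such functions for graphs from Cauchy–Schwarz. The nonnegativity of expected densities on squares is standard; see [10]. Sorting homomorphisms by their images goes back to Lovász [8].

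## 2. The proof

Write $[n]=\{1,\dots,n\}$. Let $G$ be uniformly random among all simple graphs on $[n]$, with isolated vertices allowed. We identify a graph on $[n]$ with its edge set. Define the *weight* of a partially labeled graph $F$ by

$$
w(F)=\Pr\big[\varphi\text{ maps every edge of }F\text{ to an edge of }G\big],
$$

where $\varphi:V(F)\to[n]$ is uniformly random and independent of $G$. The weight depends only on $[[F]]$ and $n$.

**Lemma.** *Let $S$ be a finite set of partially labeled graphs. For all sufficiently large $n$:*

**(a)** *if $F$ and $F'$ are each a product of two members of $S$ and $e(F)<e(F')$, then $w(F)>w(F')$;*

**(b)** *if $H,K\in S$ are distinct, then $w(H^2)+w(K^2)>2w(HK)$.*

*Proof.* (a) The map $\varphi$ is injective with probability tending to $1$, and a fixed injective map is a homomorphism into $G$ with probability $2^{-e(F)}$. So $w(F)\to2^{-e(F)}$ for each of the finitely many products $F$.

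(b) Choose $k$ so that all labels lie in $[k]$. For $x\in[n]^k$, place $H$ in $[n]$ at random: send the vertex labeled $i$, if there is one, to $x_i$, and send the unlabeled vertices to independent uniform points. Let $t_x(H,G)$ be the probability that this placement is a homomorphism into a given $G$.

The unlabeled vertices of the two factors of a product are placed independently, so $t_x(HK,G)=t_x(H,G)\,t_x(K,G)$, and likewise for $H^2$ and $K^2$. Averaging over uniform $x$ and $G$ gives

$$
w(H^2)+w(K^2)-2w(HK)=\mathbb E_{x,G}\Big[\big(t_x(H,G)-t_x(K,G)\big)^2\Big].
$$

It therefore suffices to find one pair $(x,G)$ with $t_x(H,G)\ne t_x(K,G)$.

Take $x=(1,\dots,k)$. For a graph $A$ on $[n]$, let $p_H(A)$ be the probability that the random placement of $H$ maps $E(H)$ exactly onto $A$. Then

$$
t_x(H,G)-t_x(K,G)=\sum_{A\subseteq G}\big(p_H(A)-p_K(A)\big).
$$

If $p_H\ne p_K$, take an inclusion-minimal $G$ with $p_H(G)\ne p_K(G)$. The sum then has exactly one nonzero term, and we are done.

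To see that $p_H\neq p_K$, assume by symmetry that $H$ has $u$ unlabeled vertices and $K$ has at most $u$. Draw $H$ in $[n]$ with each label $i$ at the point $i$ and the unlabeled vertices at $k+1,\dots,k+u$. Let $A$ be the resulting edge set, so that $p_H(A)>0$.

Suppose a placement of $K$ maps $E(K)$ onto $A$. Neither graph has isolated vertices, so it maps $V(K)$ onto $V(H)$. The labeled vertices of $K$ go to their own labels in $[k]$. Hence its at most $u$ unlabeled vertices cover $k+1,\dots,k+u$, and must do so bijectively. The placement is then a label-preserving isomorphism from $K$ to $H$, contrary to $K\ne H$. Thus $p_K(A)=0$. ∎

**Proof of the theorem.** Suppose $f=\sum_i[[a_i^2]]$. Let $S$ be the set of graphs with a nonzero coefficient in some $a_i$, and write $a_i=\sum_{H\in S}\alpha_{i,H}H$. With $c_{H,K}=\sum_i\alpha_{i,H}\alpha_{i,K}$, we have

$$
f=\sum_{H,K\in S}c_{H,K}\,[[HK]],\qquad c_{H,H}>0\ \text{ for all }H\in S. \tag{1}
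$$

Fix $n$ as in the lemma. By hypothesis 1, some term of (1) has degree $d$ and a negative coefficient. Among all pairs with $c_{H,K}<0$, choose one for which $w(HK)$ is largest. Then $H\ne K$, and $e(HK)\le d$ by (a). Moreover:

> $(*)$ If $J\in S$ and $w(J^2)>w(HK)$, then $[[J^2]]$ has a positive coefficient in $f$.

Indeed, $[[J^2]]$ receives the contribution $c_{J,J}>0$ in (1), and by maximality it receives no negative contribution.

By (b), after exchanging the names $H$ and $K$ if necessary, $w(H^2)>w(HK)$. So $[[H^2]]$ has a positive coefficient in $f$. The minimality of $d$ and (a) give

$$
d\le e(H^2)\le e(HK)\le d.
$$

By hypothesis 2, $H$ is fully labeled. Hence $e(H)=e(H^2)=e(HK)=d$, so gluing $K$ to $H$ adds no edge. As there are no isolated vertices and $K\ne H$, the graph $K$ is a fully labeled subgraph of $H$ with fewer edges. Therefore

$$
e(K^2)=e(K)<d=e(HK).
$$

By (a) and $(*)$, the graph $[[K^2]]$ has a positive coefficient in $f$. This contradicts the minimality of $d$. ∎

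## 3. Remarks and applications

**Positive semidefiniteness is not needed.** The proof uses only that the matrix $(c_{H,K})$ has positive diagonal. So a combination satisfying hypotheses 1 and 2 has no representation of the form (1), whatever the off-diagonal coefficients are.

**Hypergraphs.** The statement and proof hold word for word for $r$-uniform hypergraphs, with $G$ a uniformly random $r$-uniform hypergraph on $[n]$.

**Equality of densities.** As in [1], sums of squares are formal combinations. Asking only for equality as density functions gives the same notion, because the densities of distinct graphs without isolated vertices are linearly independent [9, Corollary 5.45].

For completeness, we also derive the three applications in [1] directly from the theorem. Here $K_2^m$ is the unlabeled graph consisting of $m$ disjoint edges.

**Corollary** ([1, Corollaries 1.3–1.5]). *Let $F$ be a path of odd length at least $3$, or $K_{5,5}$ with the edges of a Hamiltonian cycle removed. Then $F$ is a trivial square. For every real $\lambda$ and every sum of squares $g$, including $g=0$, the combination*

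$$
\big(\lambda F-K_2^{e(F)}\big)(1+g)
$$

*is not a sum of squares.*

*Proof.* Suppose $F=[[H^2]]$, where $H$ has an unlabeled vertex. Exchanging the two copies of $H$ gives an automorphism $\sigma\ne\mathrm{id}$ of $F$ whose fixed vertices are the labeled ones. Every path from a vertex $v$ to $\sigma(v)$ contains a fixed vertex. In particular, $\sigma$ has a fixed vertex, since $F$ is connected.

For a path of odd length this is impossible, because its only nonidentity automorphism fixes no vertex.

For the other graph, take the vertex set $\mathbb Z_{10}$, with $i$ adjacent to $j$ when $i-j\in\{3,5,7\}$. The removed cycle joins $i$ to $i\pm1$. The automorphism $\sigma$ preserves the unique bipartition of $F$, and hence preserves this cycle. After rotating the vertex names we may assume $\sigma(0)=0$, so $\sigma(i)=-i$. But the path $1,4,9$ joins $1$ to $\sigma(1)$ and avoids the fixed vertices $0$ and $5$. Thus $F$ is a trivial square in both cases.

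The coefficient $\gamma$ of the empty graph in $g$ is a sum of squares of real numbers, so $\gamma\ge0$. The lowest-degree part of the displayed product is $(1+\gamma)\big(\lambda F-K_2^{e(F)}\big)$, and the theorem applies. ∎
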